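\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dB}{\mathrm{d}^{\mathcal B}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\title[Transverse and mixed ray transforms]{Invertibility of local geodesic transverse and mixed ray transforms: all orders and dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a Riemannian manifold of any dimension $n\geq3$, we prove that the transverse and mixed ray transforms of tensors of every order are invertible, up to potential fields, near a strictly convex boundary point. If the manifold is compact with strictly convex boundary and carries a strictly convex function, we obtain global invertibility and a sharp $L^2$--$H^{1/2}$ stability estimate. In the same geometry we prove uniqueness in nonlinear polarization tomography for symmetric tensors of any size.
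\end{abstract}

\maketitle

\section{Introduction}

Uhlmann and Zhai \cite{UZ1,UZ2} established the local ($s$-)injectivity of four transverse and mixed ray transforms of low order. This paper treats the whole family of these transforms, in every dimension $n\geq3$.

Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold with boundary, of dimension $n\geq 3$, embedded in a closed manifold $(\widetilde M,g)$ of the same dimension. Tensors may be complex. For a symmetric $(k,\ell)$-tensor field $f$, the mixed ray transform is
\begin{equation}\label{def}
L_{k,\ell}f(\gamma,\eta)=\int f^{i_1\cdots i_k}_{j_1\cdots j_\ell}(\gamma(t))\,\eta_{i_1}(t)\cdots\eta_{i_k}(t)\,\dot\gamma^{j_1}(t)\cdots\dot\gamma^{j_\ell}(t)\,\dd t .
\end{equation}
Here $\gamma$ is a geodesic with endpoints on $\partial M$, and $\eta$ is a parallel covector field annihilating $\dot\gamma$. The extreme cases are the longitudinal transform $I_\ell=L_{0,\ell}$ and the transverse transform $T_k=L_{k,0}$.

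Only the trace-free part $\mathcal Bf$ of $f$ contributes to \eqref{def}. For a trace-free symmetric $(k,\ell-1)$-tensor field $v$, let $\dB v$ be obtained from $\nabla v$ by symmetrizing the lower indices and applying $\mathcal B$. Then $L_{k,\ell}\dB v=0$ if $v|_{\partial M}=0$, and $s$-injectivity means that the kernel contains no other trace-free fields. When $\ell=0$ we agree that $v=0$.

For $k\geq1$, results under smallness conditions on the curvature are due to Sharafutdinov \cite{Sh}. Simple surfaces are treated in \cite{dHSZ}, the transverse transform on analytic simple manifolds in \cite{Ab}, and $L_{1,1}$, $L_{2,2}$ on generic simple three dimensional manifolds in \cite{dHSUZ}. The local problem for smooth metrics was solved for $I_0$ by Uhlmann and Vasy \cite{UV}, for $I_1,I_2$ in \cite{SUV}, and for $I_4$ in \cite{dHUZ}, where it is also stated that the proof adapts to every $I_\ell$. The results closest to ours concern $T_1$ and $L_{1,1}$ for $n\geq3$ \cite{UZ1}, and $T_2$ for $n\geq3$ and $L_{2,2}$ for $n=3$ \cite{UZ2}. Their proofs use the scattering calculus and a separate matrix computation for each transform.

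From \cite{UV} we take the use of an exponential weight and of geodesics nearly tangent to its level sets, and from \cite{SUV} the weighted solenoidal gauge. The linear weight and the parabolic scaling come from Vasy's semiclassical treatment of $I_0$ \cite{V}. Two further steps remove the restrictions on $k,\ell,n$. First, after scaling, the transform is a small perturbation of a translation invariant one, whose ellipticity we prove by division of polynomials. Second, we let the large parameter tend to infinity, as in Carleman's method, and obtain the potential as a limit. No weighted boundary value problem for the gauge has to be solved.

For a relatively open $O\subset M$, a geodesic is called $O$-local if it lies in $O$ and has its endpoints on $\partial M$. For $L^2$ fields, vanishing of the transform is meant almost everywhere. In Theorems \ref{local}--\ref{stable} the integers $k,\ell\geq0$ and $n\geq3$ are arbitrary.

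\begin{theorem}\label{local}
Let $\partial M$ be strictly convex at $p$. There is $\tilde x\in C^\infty(\widetilde M)$ with $\tilde x(p)=0$ such that, for all small $c>0$, the set $O_p=\{\tilde x>-c\}\cap M$ has the following property. If $f\in L^2(O_p)$ is a trace-free symmetric $(k,\ell)$-tensor field and $L_{k,\ell}f=0$ on $O_p$-local geodesics, then
\[
f=\dB v\ \text{ in }O_p,\qquad v|_{O_p\cap\partial M}=0,
\]
for a trace-free symmetric $(k,\ell-1)$-tensor field $v\in H^1_{loc}(O_p)$. If $f$ is smooth, so is $v$. In particular, $T_kf$ on $O_p$-local geodesics determines $f$ in $O_p$.
\end{theorem}

Regularity on $O_p$ is understood up to $O_p\cap\partial M$.

\begin{theorem}\label{global}
Let $\partial M$ be strictly convex, and let $M$ carry a smooth function with positive definite Hessian. If $f\in L^2(M)$ is a trace-free symmetric $(k,\ell)$-tensor field with $L_{k,\ell}f=0$, then $f=\dB v$ for a trace-free symmetric $v\in H^1_0(M)$, which is smooth if $f$ is. In particular, $T_k$ is injective.
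\end{theorem}

To state the stability estimate, add a thin collar to $M$. The resulting manifold $M_1$ satisfies the same hypotheses, and geodesics of $M_1$ that leave $M$ do not return. Let $\mathcal G$ be the manifold of pairs $(\gamma,\eta)$ as in \eqref{def}, with $|\dot\gamma|=|\eta|=1$ and $\gamma$ a maximal geodesic of $M_1$ meeting the interior $M_1^\circ$. We parametrize $\mathcal G$ by the data at the entry point. If $f$ is extended by zero, $L_{k,\ell}f$ is supported in a fixed compact subset of $\mathcal G$.

\begin{theorem}\label{stable}
Under the hypotheses of Theorem \ref{global} on $M$, there is $C>0$ such that every trace-free symmetric $(k,\ell)$-tensor field $f\in L^2(M)$ satisfies
\[
C^{-1}\|L_{k,\ell}f\|_{H^{1/2}(\mathcal G)}\leq\inf_{v\in H^1_0(M)}\|f-\dB v\|_{L^2(M)}\leq C\|L_{k,\ell}f\|_{H^{1/2}(\mathcal G)} .
\]
\end{theorem}

Estimates of this type are known for longitudinal transforms on simple manifolds \cite{AS} and in non-positive curvature \cite{PS}. Theorem \ref{stable} allows conjugate points. We do not prove a local stability estimate such as those of \cite{UV,SUV,dHUZ}.

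The transform $T_2$ is the linearization of polarization tomography. Regard a $2$-tensor field $f$ as an endomorphism, and let $\pi_{\dot\gamma}$ be the orthogonal projection onto $\dot\gamma^\perp$. The polarization data of $f$ assign to each unit speed geodesic between boundary points the map from initial to final values of solutions of $\nabla_t\eta=\pi_{\dot\gamma}f\pi_{\dot\gamma}\eta$.

\begin{theorem}\label{polar}
Under the hypotheses of Theorem \ref{global} on $M$, a smooth complex symmetric $2$-tensor field is uniquely determined by its polarization data.
\end{theorem}

Novikov and Sharafutdinov \cite{NS} proved uniqueness for $C^1$-small fields under a curvature condition, and showed that it fails for non-symmetric fields when $n=3$. Holman \cite{Ho} proved generic local uniqueness.

Section \ref{setup} introduces the model problem. Theorems \ref{local}--\ref{stable} are proved in Section \ref{mixed}, and Theorem \ref{polar} in Section \ref{transverse}.

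\section{Setting up the model problem}\label{setup}

\subsection{Tensors as polynomials}
We identify a symmetric $(k,\ell)$-tensor with a polynomial $f(\xi,\eta)$, homogeneous of degree $\ell$ in the vector $\xi$ and of degree $k$ in the covector $\eta$. Put $q=\eta\cdot\xi$. The trace is a nonzero multiple of $\sum_a\partial_{\xi^a}\partial_{\eta_a}$, which is the adjoint of multiplication by $q$ for the inner product $(P,Q)=P(\partial)\overline Q(0)$. So every tensor is uniquely the sum of a trace-free tensor and a multiple of $q$. We may therefore identify the space $E_{k,\ell}$ of trace-free tensors with these polynomials modulo $q$. We set $E_{k,-1}=0$.

For a torsion-free connection with Christoffel symbols $\Gamma$, let
\[
\dd_\Gamma=\xi^a\partial_{z^a}-\Gamma^a_{bc}\xi^b\xi^c\partial_{\xi^a}+\Gamma^a_{bc}\eta_a\xi^c\partial_{\eta_b}.
\]
Its flow $\Phi_t=(z(t),\xi(t),\eta(t))$ consists of a geodesic, its velocity and a parallel covector. Since $\dd_\Gamma q=0$, the operator $\dd_\Gamma$ maps $E_{k,\ell-1}$-valued fields to $E_{k,\ell}$-valued fields. For the Levi-Civita connection it is $\dB$. On $\{q=0\}$ we have
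\begin{equation}\label{ftc}
\frac{\dd}{\dd t}v(\Phi_t)=(\dd_\Gamma v)(\Phi_t).
\end{equation}

\begin{lemma}\label{divide}
Let $m\geq2$ and $q=\eta\cdot\xi$ on $\R^m\times\R^m$.

\textup{(a)} If a polynomial $P$ vanishes whenever $q=0$ and $\xi$ lies in a given nonempty open set, then $q$ divides $P$.

\textup{(b)} For $\zeta\in\mathbb C^m\setminus0$, multiplication by $\zeta\cdot\xi$ is injective modulo $q$.
\end{lemma}

\begin{proof}
The quadratic form $q$ has rank at least four, so it is irreducible. This gives (b). For (a), write $(\xi^1)^NP=qP_1+P_2$ with $P_2$ independent of $\eta_1$. When $\xi^1\neq0$ we can solve $q=0$ for $\eta_1$. Hence $P_2$ vanishes on an open set, so $P_2=0$, and (b) applies.
\end{proof}

By (b), the principal symbol of $\dd_\Gamma$ is injective, so elliptic regularity holds for it.

\begin{lemma}\label{ucp}
If $\dd_\Gamma v=0$ on a connected open set $W$, and $v$ vanishes on a nonempty open subset, then $v=0$ on $W$.
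\end{lemma}

\begin{proof}
The field $v$ is smooth. Let $W_0$ be the interior of its zero set, and let $B\subset W$ be a convex normal neighborhood meeting $W_0$. For $z\in B$, an open set of vectors $\xi$ leads from $z$ to $W_0$ along geodesics in $B$. By \eqref{ftc} and Lemma \ref{divide}(a), $v(z)=0$. Thus $W_0$ is closed in $W$.
\end{proof}

\subsection{Connections near the model}
On $\R^n=\R\times\R^{n-1}$ write
\[
z=(x,y),\qquad \xi=(\lambda,\omega),\qquad \eta=(\tau,\theta),
\]
and let $\cC=\{\xi:|\omega|=1\}$, with the measure $\dd\xi=\dd\lambda\,\dd\omega$. Fix Hermitian inner products on the spaces $E_{k,\ell}$. Norms and adjoints on $\R^n$ refer to these and to Lebesgue measure.

The model connection $\Gamma_0$ has $(\Gamma_0)^x_{y^iy^j}=-\delta_{ij}$, and its other symbols vanish. For $\xi\in\cC$ its flow is
\begin{equation}\label{model}
z(t)=z+(\lambda t+t^2/2,\,t\omega),\quad \xi(t)=(\lambda+t,\omega),\quad \eta(t)=(\tau,\theta-t\tau\omega).
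\end{equation}
Let $S_s(x,y)=(s^2x,sy)$. Tensor fields pull back by $(S_s^*f)(z,\xi,\eta)=f(S_sz,S_s\xi,S_s^{-1}\eta)$, and connections by
\begin{equation}\label{dilate}
(S_s^*\Gamma)^a_{bc}(z)=s^{w_b+w_c-w_a}\,\Gamma^a_{bc}(S_sz),\qquad w_x=2,\quad w_{y^i}=1.
\end{equation}
The exponent is zero for $\Gamma^x_{y^iy^j}$ and positive otherwise. In particular $S_s^*\Gamma_0=\Gamma_0$. For $s\geq1$, the operators $S_s^*$ and $S_{1/s}^*$ have norm at most $Cs^C$ on $L^2$ and on $H^1$.

Let $C_b^\infty$ denote the smooth functions all of whose derivatives are bounded. A \emph{basic neighborhood} is a set of torsion-free connections of the form $\{\Gamma\in C_b^\infty:\|\Gamma-\Gamma_0\|_{C^N}<\delta\}$, where the norm is the largest supremum of a derivative of order at most $N$ of a component. By \eqref{dilate}, \emph{basic neighborhoods are preserved by translations and by $S_s^*$ for $0<s\leq1$.} As $\Gamma\to\Gamma_0$ in $C_b^\infty$, the functions $z(t)-z$, $\xi(t)$, $\eta(t)$ converge with all derivatives to those of \eqref{model}. The convergence is uniform for $z\in\R^n$ and $(t,\xi,\eta)$ in compact sets.

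Given $T>0$ and a matrix valued amplitude $a\in C_b^\infty(\R^n\times\R\times\cC)$ supported in $\{|t|\leq T,\ |\lambda|\leq1\}$, put
\[
A_{\Gamma,a}F(z)=\int_\cC\int a(z,t,\xi)F(z(t))\,\dd t\,\dd\xi .
\]

\begin{lemma}\label{bounded}
For each $T$ there are a basic neighborhood and constants $C,N_0$ such that the following hold for $\Gamma$ in that neighborhood.

\textup{(a)} $\|A_{\Gamma,a}\|_{L^2\to H^1}\leq C\|a\|_{C^{N_0}}$.

\textup{(b)} If $\Gamma\to\Gamma_0$ and $a\to a_0$ in $C_b^\infty$, then $A_{\Gamma,a}\to A_{\Gamma_0,a_0}$ in this operator norm.

\textup{(c)} If $a=a(t,\xi)$, then $A_{\Gamma_0,a}$ is a Fourier multiplier, whose symbol $\mathfrak a$ satisfies, uniformly for $|\zeta|=1$,
\[
\lim_{R\to\infty}R\,\mathfrak a(R\zeta)=2\pi\int_\cC a(0,\xi)\,\delta(\zeta\cdot\xi)\,\dd\xi .
\]
\end{lemma}

\begin{proof}
Let $u=(u_0,u')=\int_0^1\dot z(\varsigma t)\,\dd\varsigma$. Then $z(t)=z+r\hat\xi$, where
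\[
(r,\hat\xi)=\Psi_z(t,\xi):=(t|u'|,\,u/|u'|)\in\R\times\cC .
\]
For $\Gamma_0$ this is the diffeomorphism $(t,\lambda,\omega)\mapsto(t,\lambda+t/2,\omega)$, with Jacobian one. For $\Gamma$ near $\Gamma_0$, therefore, $\Psi_z$ embeds $\{|t|\leq T+1,|\lambda|\leq2\}$, with bounds uniform in $z$. Changing variables and dropping the hat gives
\[
A_{\Gamma,a}F(z)=\int_\cC\int\tilde a(z,r,\xi)F(z+r\xi)\,\dd r\,\dd\xi .
\]
Here $\tilde a$ is supported in a fixed compact set of $(r,\xi)$. For any given $N_0$ we have $\|\tilde a\|_{C^{N_0}}\leq C\|a\|_{C^{N_0}}$ on a suitable basic neighborhood. In the situation of (b), $\tilde a\to\tilde a_0$ in $C_b^\infty$.

This operator has the left symbol $\mathfrak a(z,\zeta)=\int_\cC\int e^{\ii r\zeta\cdot\xi}\,\tilde a\,\dd r\,\dd\xi$. For $|\zeta|=1$, the function $\zeta\cdot\xi$ on $\cC$ has nonzero differential at its zeros, because $\xi$ and $T_\xi\cC$ span $\R^n$. Two integrations by parts in $r$ thus give
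\[
|\partial_z^\alpha\partial_\zeta^\beta\mathfrak a|\leq C_{\alpha\beta}\|\tilde a\|_{C^{|\alpha|+2}}\int_{\cC\cap\{|\lambda|\leq C\}}\langle\zeta\cdot\xi\rangle^{-2}\dd\xi\leq C'_{\alpha\beta}\|\tilde a\|_{C^{|\alpha|+2}}\langle\zeta\rangle^{-1}.
\]
The Calder\'on--Vaillancourt theorem \cite{CV} bounds the $L^2$ norm of an operator by the suprema of finitely many derivatives of its symbol. Applying it to $\mathfrak a$ and to $\ii\zeta_j\mathfrak a+\partial_{z^j}\mathfrak a$ proves (a). The same bound for $\tilde a-\tilde a_0$ proves (b).

For (c), the function $h(\varsigma,\xi)=\int e^{\ii r\varsigma}\tilde a(r,\xi)\,\dd r$ is Schwartz in $\varsigma$, with $\int h\,\dd\varsigma=2\pi a(0,\xi)$. Also $R\,\mathfrak a(R\zeta)=\int R\,h(R\zeta\cdot\xi,\xi)\,\dd\xi$. Use $\zeta\cdot\xi$ as a coordinate near its zero set and let $R\to\infty$.
\end{proof}

Fix a basic neighborhood $\cU_0$ on which Lemma \ref{bounded} holds with $T=4$, and on which
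\begin{equation}\label{geom}
x(t)\geq x+\lambda t+t^2/4,\qquad |\dot z(t)|\leq6,\qquad \|\partial z(t)/\partial z-\mathrm{Id}\|\leq1/2
\end{equation}
for all $z\in\R^n$, $\xi\in\cC$ with $|\lambda|\leq1$, and $|t|\leq4$. The first inequality holds as soon as $\ddot x\geq1/2$. By the last one, $z\mapsto z(t)$ is a uniformly bi-Lipschitz diffeomorphism of $\R^n$.

\section{Mixed ray transform of $k+\ell$ tensors}\label{mixed}

Let $\Sigma=\{(\xi,\eta):\xi\in\cC,\ \eta\cdot\xi=0\}$. On $\Sigma$ we can write $\theta=\theta'-\tau\lambda\omega$ with $\theta'\perp\omega$, and we use the measure $\dd\nu=\dd\lambda\,\dd\omega\,\dd\tau\,\dd\theta'$. Let $b\in C_c^\infty(\Sigma;\mathbb C^m)$ be supported in $|\lambda|\leq1$. Both $m$ and $b$ will be chosen in Proposition \ref{estimate}. For a cutoff $\beta(t)$ and a tensor field $F$, define
\[
N_\Gamma[\beta]F(z)=\int_\Sigma\int\beta(t)\,b(\xi,\eta)\,e^{x-x(t)}F(\Phi_t(z,\xi,\eta))\,\dd t\,\dd\nu .
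\]
After integration in $\eta$ this has the form $A_{\Gamma,a}$, with $a$ depending continuously on $\Gamma$. Fix $\psi\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and set
\[
N^s_\Gamma=N_\Gamma[\psi(\cdot/s)],\qquad D_\Gamma=e^x\dd_\Gamma e^{-x}=\dd_\Gamma-\lambda .
\]

If $(z(t),\xi(t),\eta(t))$ is an orbit for $S_s^*\Gamma$, then
\[
\big(S_sz(t/s),\ s^{-1}S_s\xi(t/s),\ s^2S_s^{-1}\eta(t/s)\big)
\]
is an orbit for $\Gamma$. Consequently, for $F$ of type $(k,\ell)$,
\begin{equation}\label{scaling}
\big(N_\Gamma[\beta(\cdot/s)]F\big)(S_sz)=\int_\Sigma\int\beta(t)\,b_s\,e^{s^2(x-x(t))}(S_s^*F)(\Phi_t)\,\dd t\,\dd\nu,
\end{equation}
where the flow on the right is that of $S_s^*\Gamma$, and $b_s=s^{2k-\ell+n}\,b(s\lambda,\omega,\tau,s\theta)$. Note that $b_s$ is supported in $|\lambda|\leq1/s$.

\begin{lemma}\label{tail}
For fixed $b$ there is $C$ such that, whenever $s\geq8$ and $S_s^*\Gamma\in\cU_0$,
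\[
\|N^{2s}_\Gamma-N^s_\Gamma\|_{L^2\to H^1}+\|N^s_\Gamma D_\Gamma\|_{L^2\to H^1}\leq Cs^Ce^{-s^2/8}.
\]
\end{lemma}

\begin{proof}
By \eqref{ftc} and integration by parts, $N^s_\Gamma D_\Gamma=-s^{-1}N_\Gamma[\psi'(\cdot/s)]$. So both operators are given by \eqref{scaling}, with $\beta$ supported in $1\leq|t|\leq4$ and with $\ell-1$ in place of $\ell$ for the second. For such $t$ and $|\lambda|\leq1/8$, \eqref{geom} gives $x(t)-x\geq1/8$. Hence the amplitude in \eqref{scaling} has $C^{N_0}$ norm at most $Cs^Ce^{-s^2/8}$. Apply Lemma \ref{bounded}(a) and undo the dilation.
\end{proof}

\subsection{Ellipticity}
By Lemma \ref{tail}, $N_{\Gamma_0}^{2^j}$ converges in norm to an operator $N_0:L^2\to H^1$. Both $N_0$ and $D_0=D_{\Gamma_0}$ are Fourier multipliers. For $\zeta=(\sigma,\mu)\in\R^n$ and $\alpha=1-\ii\sigma$, their symbols are
\[
\mathfrak n(\zeta)f=\int_\Sigma b\,J_{\zeta,f}\,\dd\nu,\qquad D_0(\zeta)=-\alpha\lambda+\ii\mu\cdot\omega+|\omega|^2\partial_\lambda-\tau\,\omega\cdot\partial_\theta,
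\]
where, with $\xi(t),\eta(t)$ as in \eqref{model},
\[
J_{\zeta,f}(\xi,\eta)=\int_\R e^{-\alpha(\lambda t+t^2/2)+\ii t\mu\cdot\omega}f(\xi(t),\eta(t))\,\dd t .
\]
The next two lemmas give ellipticity modulo the gauge, first at fiber infinity and then at finite points. Both apply Lemma \ref{divide} in dimension $n-1\geq2$.

\begin{lemma}\label{fiber}
Let $\zeta\in\R^n\setminus0$ and $f\in E_{k,\ell}$. Suppose that $f(\xi,\eta)=0$ whenever $\eta\cdot\xi=0$ and $\xi$ lies in a given nonempty open subset of $\ker\zeta$. Then $f\in(\zeta\cdot\xi)E_{k,\ell-1}$.
\end{lemma}

\begin{proof}
Choose linear coordinates with $\zeta\cdot\xi=\xi^n$, and write $f|_{\xi^n=0}=\sum_j\eta_n^jf_j(\xi',\eta')$. When $\xi^n=0$, the constraint reads $\eta'\cdot\xi'=0$ and leaves $\eta_n$ free. By Lemma \ref{divide}(a), each $f_j$ is divisible by $\eta'\cdot\xi'=q-\eta_n\xi^n$. So $f$ is a multiple of $\xi^n$ modulo $q$.
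\end{proof}

\begin{lemma}\label{finite}
For every $\zeta\in\R^n$, the map $D_0(\zeta):E_{k,\ell-1}\to E_{k,\ell}$ is injective. Its range contains every $f$ such that $J_{\zeta,f}=0$ on $\Sigma\cap\{\lambda=0\}$.
\end{lemma}

\begin{proof}
Call the total degree in $(\lambda,\theta)$ the weight. Since $q=\tau\lambda+\theta\cdot\omega$ has weight one, the spaces $E_{k,\ell}$ are graded by weight. The term $-\alpha\lambda$ of $D_0(\zeta)$ raises the weight by one, and the other terms do not raise it. As $\alpha\neq0$, injectivity follows from Lemma \ref{divide}(b), applied to the component of highest weight.

A polynomial of weight $j$ representing an element of $E_{k,\ell}$ has the form $\lambda w+\tau^{k-j}P(\omega,\theta)$, where the second term is absent if $j>k$. Write $P=r_j+(\theta\cdot\omega)P'$ with $r_j$ trace-free in dimension $n-1$. Since $\theta\cdot\omega=-\tau\lambda$ modulo $q$, we may assume $P=r_j$ after changing $w$. Moreover, $\lambda w$ equals $-\alpha^{-1}D_0(\zeta)w$ up to terms of lower weight. By induction on the weight, every $f\in E_{k,\ell}$ can be written as
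\[
f=D_0(\zeta)v+r,\qquad r=\sum_{j=0}^k\tau^{k-j}r_j(\omega,\theta),
\]
with all $r_j$ trace-free.

The term $D_0(\zeta)v$ contributes a total $t$-derivative to the integrand of $J_{\zeta,f}$. So $J_{\zeta,f}=J_{\zeta,r}$. Suppose that this vanishes for $\lambda=0$ and that $r\neq0$. Let $j$ be the largest index with $r_j\neq0$. Divide by $\tau^{k-j}$ and let $\tau\to0$. We get
\[
r_j(\omega,\theta)\int_\R e^{-\alpha t^2/2+\ii t\mu\cdot\omega}\,\dd t=0\qquad\text{for }|\omega|=1,\ \theta\perp\omega .
\]
The integral equals $(2\pi/\alpha)^{1/2}e^{-(\mu\cdot\omega)^2/(2\alpha)}\neq0$. By homogeneity and Lemma \ref{divide}(a), $\theta\cdot\omega$ divides $r_j$. Being trace-free, $r_j$ vanishes, a contradiction.
\end{proof}

\begin{proposition}\label{estimate}
One can choose $b$, a basic neighborhood $\cU\subset\cU_0$ and constants $T\geq8$, $C$ with the following property. If $\Gamma\in\cU$, $s\geq T$ is a power of $2$, and $\Gamma_s=S_{1/s}^*\Gamma$, then
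\begin{equation}\label{main}
\begin{split}
\|F\|_{L^2}&\leq C\big(\|N^s_{\Gamma_s}F\|_{H^1}+\|D_{\Gamma_s}^*F\|_{H^{-1}}\big),\\
\|V\|_{H^1}&\leq C\|D_{\Gamma_s}V\|_{L^2}
\end{split}
\end{equation}
for all $F\in L^2(\R^n;E_{k,\ell})$ and $V\in H^1(\R^n;E_{k,\ell-1})$.
\end{proposition}

\begin{proof}
\emph{Step 1. Large frequencies.} Take $0\leq\chi\in C_c^\infty(\Sigma)$ supported in $|\lambda|\leq1$ and positive on $\{\lambda=0,|\eta|\leq1\}$. To begin with, let the components of $b$ be $\chi\,\overline{e_i(\xi,\eta)}$, where $(e_i)$ is a basis of $E_{k,\ell}$. The limit in Lemma \ref{bounded}(c) is the same for all $N^{2^j}_{\Gamma_0}$, and their symbols multiplied by $\langle\zeta\rangle$ converge uniformly. Hence, uniformly for $|\zeta|=1$,
\[
R\,\mathfrak n(R\zeta)f\to\mathfrak n_\infty(\zeta)f=2\pi\int_\Sigma\delta(\zeta\cdot\xi)\,b\,f(\xi,\eta)\,\dd\nu,\qquad R^{-1}D_0(R\zeta)\to\ii\zeta\cdot\xi .
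\]
If $\mathfrak n_\infty(\zeta)f=0$, then $\int\delta(\zeta\cdot\xi)\chi|f(\xi,\eta)|^2\dd\nu=0$. Since $n\geq3$, $\ker\zeta$ contains a point of $\cC$ with $\lambda=0$. By homogeneity, Lemma \ref{fiber} applies and gives $f\in(\zeta\cdot\xi)E_{k,\ell-1}$. Thus $\mathfrak n_\infty(\zeta)$ and the adjoint of $\ii\zeta\cdot\xi$ have no common null vector. By compactness of the sphere, there are $c_0,R_0>0$ such that
\begin{equation}\label{symbol}
\langle\zeta\rangle|\mathfrak n(\zeta)f|+\langle\zeta\rangle^{-1}|D_0(\zeta)^*f|\geq c_0|f|
\end{equation}
for $|\zeta|\geq R_0$. This remains true when further components are appended to $b$.

\emph{Step 2. Bounded frequencies.} The set of $(\zeta,f)$ with $|\zeta|\leq R_0$, $|f|=1$ and $D_0(\zeta)^*f=0$ is compact. At each of its points, $\chi J_{\zeta,f}\not\equiv0$ by Lemma \ref{finite} and homogeneity in $\eta$. Appending the component $\chi\overline{J_{\zeta,f}}$ to $b$ makes $\mathfrak n(\zeta')f'\neq0$ for all $(\zeta',f')$ near $(\zeta,f)$. After finitely many such additions, \eqref{symbol} holds for all $\zeta$, with a smaller $c_0$. This fixes $b$. Lemmas \ref{divide}(b) and \ref{finite} also give $|D_0(\zeta)v|\geq c_1\langle\zeta\rangle|v|$ with $c_1>0$. By Plancherel's theorem, \eqref{main} holds for the pair $N_0,D_0$.

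\emph{Step 3. Perturbation.} For powers of two $s\geq T\geq8$, write
\[
N^s_{\Gamma_s}-N_0=(N^s_{\Gamma_s}-N^T_{\Gamma_s})+(N^T_{\Gamma_s}-N^T_{\Gamma_0})+(N^T_{\Gamma_0}-N_0).
\]
If $\Gamma\in\cU_0$ and $s'\leq s$, then $S_{s'}^*\Gamma_s=S^*_{s'/s}\Gamma\in\cU_0$. By Lemma \ref{tail}, the first and third terms have $L^2\to H^1$ norm at most $C\sum_{2^j\geq T}2^{jC}e^{-4^j/8}$. We fix $T$ to make this small. Next, by Lemma \ref{bounded}(b), we choose $\cU$ so that $N^T_{\Gamma'}-N^T_{\Gamma_0}$ and the multiplication operator $D_{\Gamma'}-D_0$ are small for all $\Gamma'\in\cU$. If $\Gamma\in\cU$ then $\Gamma_s\in\cU$, so all errors can be absorbed, uniformly in $s$.
\end{proof}

\subsection{The gauge condition and the injectivity results}
From now on $b$ and $\cU$ are as in Proposition \ref{estimate}.

\begin{proposition}\label{support}
Let $\Gamma\in\cU$ and $c_-<c_+\leq c_-+1/8$. Let $f\in L^2(\R^n;E_{k,\ell})$ vanish outside $\{c_-\leq x\leq c_+\}$. Suppose that $\int_{-2}^2f(\Phi_t)\,\dd t=0$ for almost every $(z,\xi,\eta)\in\R^n\times\Sigma$ such that $|\lambda|\leq1/8$ and $x(t)>c_-$ for $|t|\leq2$. Then $f=\dd_\Gamma v$ in $\{x>c_-\}$, where $v\in H^1_{loc}(\{x>c_-\})$ vanishes for $x>c_+$.
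\end{proposition}

\begin{proof}
After a translation, $c_+=0$ and $c_-=-c$ with $0<c\leq1/8$. Let $s\geq T$ run through the powers of $2$. Constants may depend on $f$ but not on $s$. Put $F=S_{1/s}^*(e^{s^2x}f)$, so that $\|F\|_{L^2}\leq Cs^C$. By \eqref{scaling},
\[
(N^s_{\Gamma_s}F)(S_sz)=e^{s^2x}G_s(z),\qquad G_s(z)=\int_\Sigma b_s\int\psi(t)f(\Phi_t)\,\dd t\,\dd\nu,
\]
with the flow of $\Gamma$. Lemma \ref{bounded}(a) gives $\|G_s\|_{H^1}\leq Cs^C$. Suppose that $x>-c+s^{-2}$ and $|\lambda|\leq1/s$. By \eqref{geom}, $x(t)\geq x-\lambda^2>-c$ for $|t|\leq2$, and $x(t)>0$ for $1\leq|t|\leq2$. So $\psi$ can be dropped from the inner integral over $[-2,2]$, and that integral vanishes. Thus $G_s$ is supported in $\{x\leq-c+s^{-2}\}$, and
\[
\|N^s_{\Gamma_s}F\|_{H^1}\leq Cs^Ce^{-cs^2}.
\]

By \eqref{main}, $D_{\Gamma_s}:H^1\to L^2$ has closed range. Orthogonal projection gives
\[
F=F^\perp+D_{\Gamma_s}V,\qquad D_{\Gamma_s}^*F^\perp=0,\qquad\|V\|_{H^1}\leq C\|F\|_{L^2}\leq Cs^C .
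\]
From \eqref{main}, Lemma \ref{tail} and $c\leq1/8$ we obtain
\[
\|F^\perp\|_{L^2}\leq C\|N^s_{\Gamma_s}F\|_{H^1}+C\|N^s_{\Gamma_s}D_{\Gamma_s}V\|_{H^1}\leq Cs^Ce^{-cs^2}.
\]
Let $v_s=e^{-s^2x}S_s^*V$. Then $f-\dd_\Gamma v_s=e^{-s^2x}S_s^*F^\perp$, so for every real $a$
\begin{equation}\label{limit}
\|f-\dd_\Gamma v_s\|_{L^2(x>a)}\leq Cs^Ce^{-(a+c)s^2},\qquad\|v_s\|_{L^2(x>a)}\leq Cs^Ce^{-as^2}.
\end{equation}

To pass to the limit, we claim that every $v\in H^1(\{x>a\};E_{k,\ell-1})$ satisfies
\begin{equation}\label{poincare}
\|v\|_{L^2(x>a)}\leq C\big(\|\dd_\Gamma v\|_{L^2(x>a)}+\|v\|_{L^2(x>a+1/4)}\big).
\end{equation}
Indeed, let $\Sigma_+=\Sigma\cap\{0<\lambda<1,\ |\eta|<1\}$. On $\Sigma_+$ we have $x(t)\geq x$ for $0\leq t\leq1$ and $x(1)\geq x+1/4$. By \eqref{ftc},
\[
v(z,\xi,\eta)=v(\Phi_1)-\int_0^1(\dd_\Gamma v)(\Phi_t)\,\dd t .
\]
Take $L^2$ norms over $\{x>a\}\times\Sigma_+$. The maps $z\mapsto z(t)$ are uniformly bi-Lipschitz, and the $L^2(\Sigma_+)$ norm is a norm on $E_{k,\ell-1}$ by Lemma \ref{divide}(a). This proves \eqref{poincare}.

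If $a>-c$, then $a+1/4>0$. So \eqref{limit} and \eqref{poincare} show that $(v_s)$ is a Cauchy sequence in $L^2(\{x>a\})$. By \eqref{limit}, its limit $v$ satisfies $\dd_\Gamma v=f$ in $\{x>-c\}$ and vanishes for $x>0$. Elliptic regularity gives $v\in H^1_{loc}$.
\end{proof}

We now return to the manifold. A chart $U\subset\widetilde M$ is \emph{adapted} if its coordinates extend to a neighborhood of $\overline U$, identify $U$ with $\{|z|<30\}$, and carry the Levi-Civita connection on $U$ to the restriction of some $\Gamma\in\cU$.

\begin{lemma}\label{chart}
Every point $p$ is the center of arbitrarily small adapted charts $U$. If $\varphi$ is smooth near $p$, with $\dd\varphi(p)\neq0$ and $\nabla^2\varphi(p)>0$, they can be chosen so that
\[
\{\varphi\leq\varphi(p)\}\cap\overline U\subset\{x\leq-|y|^2\}.
\]
\end{lemma}

\begin{proof}
It suffices to prove the second statement. Take normal coordinates $(y^0,y)$ at $p$ with $\dd\varphi(p)=|\dd\varphi(p)|\,\dd y^0$. By Taylor's formula there is $\kappa>0$ with $\varphi-\varphi(p)\geq|\dd\varphi(p)|(y^0+\frac32\kappa|y|^2)$ near $p$. Put $x=y^0/\kappa+|y|^2/2$. The required inclusion then holds near $p$.

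In the coordinates $(x,y)$, geodesics through $p$ satisfy $\ddot x=|\dot y|^2$ and $\ddot y=0$. So the Christoffel symbols $\Gamma^g$ of $g$ satisfy $\Gamma^g(0)=\Gamma_0$. By \eqref{dilate}, $S_\epsilon^*\Gamma^g\to\Gamma_0$ smoothly on compact sets as $\epsilon\to0$. Fix $\chi_1\in C_c^\infty(\R^n)$ equal to $1$ on $\{|z|\leq30\}$. Then $\Gamma_0+\chi_1(S_\epsilon^*\Gamma^g-\Gamma_0)\in\cU$ for small $\epsilon$. The coordinates $(x/\epsilon^2,y/\epsilon)$ give the chart, because $\{x\leq-|y|^2\}$ is invariant under $S_\epsilon$.
\end{proof}

Call a set $K\subset U$ \emph{convex in $U$} if, for every geodesic segment $\gamma$ in $U$, the set $\gamma^{-1}(K)$ is an interval, possibly empty.

\begin{proposition}\label{convex}
Let $U$ be an adapted chart, $-1/16\leq c_-<0\leq c_+\leq1/16$, and $W=U\cap\{x>c_-\}$. Let $K\subset U\cap\{x\leq c_+-|y|^2\}$ be relatively closed and convex in $U$. Let $f\in L^2(W;E_{k,\ell})$ vanish outside $K$. Suppose that the integral \eqref{def} vanishes for almost all $(\gamma,\eta)$ with $\gamma$ a geodesic segment in $W$ whose endpoints lie outside $K$. Then $f=\dB v$ in $W$, where $v\in H^1_{loc}(W)$ vanishes outside $K$.
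\end{proposition}

\begin{proof}
The set $K'=K\cap\{x\geq c_-\}$ is a compact subset of the unit ball. Extend $f$ by zero to $\R^n$. Consider a $\Gamma$-geodesic $z(t)$, $|t|\leq2$, with $\xi\in\cC$ and $|\lambda|\leq1/8$, that stays in $\{x>c_-\}$. By \eqref{geom}, its endpoints lie in $\{x>c_+\}$. If it meets $K'$, it lies in $\{|z|\leq25\}$ and is a geodesic of $g$. Hence Proposition \ref{support} applies and yields $v$.

Let $z\in W\setminus K$, and take such a geodesic with $z(0)=z$ and $\lambda=0$. By convexity, at least one of its two halves misses $K'$. That half joins $z$ to $\{x>c_+\}$ inside the open set $\{x>c_-\}\setminus K'$, where $\dd_\Gamma v=0$. By Lemma \ref{ucp}, $v=0$ near $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $M=\{\rho\geq0\}$ with $\rho$ a boundary defining function. For large $A$, the function $\varphi=e^{-A\rho}$ has positive definite Hessian near $p$. Hence $M\cap U=\{\varphi\leq1\}\cap U$ is convex in $U$ for every small neighborhood $U$ of $p$. Choose $U$ by Lemma \ref{chart}. Take $\chi_2\in C_c^\infty(U;[0,1])$ equal to $1$ on the unit ball, and put $\tilde x=\chi_2x+\chi_2-1$. For $0<c\leq1/16$ we then have $O_p=M\cap U\cap\{x>-c\}$.

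A segment in $U\cap\{x>-c\}$ with endpoints outside $M$ meets $M$, if at all, in an $O_p$-local geodesic. So Proposition \ref{convex} applies with $K=M\cap U$, $c_-=-c$ and $c_+=0$. The resulting $v$ is $H^1_{loc}$ across $\partial M$ and vanishes outside $M$, so its trace is zero. It solves the strongly elliptic system $(\dB)^*\dB v=(\dB)^*f$ with zero Dirichlet data. It is therefore smooth up to $O_p\cap\partial M$ if $f$ is.
\end{proof}

The global result follows by layer stripping, as in \cite{UV,PSUZ}. We include the argument because the local potentials have to be glued.

\begin{proof}[Proof of Theorem \ref{global}]
Extend the strictly convex function $\varphi$ smoothly to $\widetilde M$, extend $f$ by zero, and put $M_a=M\cap\{\varphi\leq a\}$. Since $\partial M$ is strictly convex, any two points of $M$ are joined by a geodesic in $M$. Hence a critical point of $\varphi$ in $M$ is the unique minimum point of $\varphi|_M$.

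Call $a\in\R$ \emph{good} if $f-\dB v$ vanishes outside $M_a$ for some $v\in H^1_0(M)$. Large numbers are good, and we need a good number below $\min_M\varphi$. Suppose there is none. Let $a$ be the infimum of the good numbers, and let $\Lambda=M\cap\{\varphi=a\}$.

Each $p\in\Lambda$ is the center of an adapted chart $U$ with $M_a\cap\overline U\subset\{x\leq-|y|^2\}$. This follows from Lemma \ref{chart}, since $M_a=\{p\}$ if $\dd\varphi(p)=0$. We take $U$ so small that $\nabla^2\varphi>0$ on $U$ and $M\cap U$ is convex in $U$. Finitely many of the sets $W_i=U_i\cap\{x>-1/16\}$ cover $\Lambda$. Choose $r>0$ such that each metric ball $B(p,3r)$, $p\in\Lambda$, lies in some $W_{i(p)}$. For small $\epsilon>0$, the set $K=M_{a+\epsilon}$ satisfies:
\begin{enumerate}
\item[(i)] $K\cap U_i\subset\{x\leq1/16-|y|^2\}$ for each $i$;
\item[(ii)] $K\setminus M_{a-\epsilon}\subset\bigcup_{p\in\Lambda}B(p,r)$;
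\item[(iii)] no ball $B(p,r)$ with $p\in\Lambda$ is contained in $K$.
\end{enumerate}
Properties (i) and (ii) follow from compactness, and (iii) from the strict convexity of $\varphi$ along a geodesic through $p$.

Since $a+\epsilon$ is good, we may subtract a potential field and assume that $f$ vanishes outside $K$. The set $K\cap U_i$ is convex in $U_i$, and each maximal geodesic of $M$ meets $K$ in an interval. Thus a segment in $U_i$ that meets $K$ and has its endpoints outside $K$ carries the entire integral of $f$ over a maximal geodesic. Proposition \ref{convex}, with $c_\pm=\pm1/16$, gives $w_i\in H^1_{loc}(W_i)$ vanishing outside $K$ with $\dB w_i=f$.

If $B(p,r)$ meets $B(p',r)$, with $p,p'\in\Lambda$, then both $w_{i(p)}$ and $w_{i(p')}$ are defined on $B(p',r)$. They agree there by (iii) and Lemma \ref{ucp}. So we can define $w$ as $w_{i(p)}$ on $B(p,r)$ and as $0$ outside $K$. By (ii), $w$ is $H^1_{loc}$ and satisfies $\dB w=f$ on $\widetilde M\setminus M_{a-\epsilon}$. Let $\kappa\in C^\infty(\R)$ vanish below $a-2\epsilon/3$ and equal $1$ above $a-\epsilon/3$. Then $\kappa(\varphi)w\in H^1_0(M)$, and $f-\dB(\kappa(\varphi)w)$ vanishes outside $M_{a-\epsilon/3}$. This contradicts the choice of $a$. Smoothness of $v$ follows as in Theorem \ref{local}.
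\end{proof}

\subsection{Stability}
We combine Theorem \ref{global} with ellipticity and compactness, a scheme that goes back to \cite{SU}. Two known facts are used.

The first concerns smooth compactly supported amplitudes $a(z,t,\xi)$, $|\xi|_g=1$, supported where $|t|$ is small. The operator $F\mapsto\iint a(z,t,\xi)F(\exp_zt\xi)\,\dd t\,\dd\xi$ is a classical pseudodifferential operator of order $-1$, with principal symbol $2\pi\int a(z,0,\xi)\delta(\zeta\cdot\xi)\,\dd\xi$; see \cite{FSU}.

The second is Smith's inequality \cite{Sm}. Let $P$ be a homogeneous first order system with constant coefficients whose symbol is injective at every nonzero complex covector. Then $\|v\|_{H^1}\leq C(\|Pv\|_{L^2}+\|v\|_{L^2})$ on any bounded Lipschitz domain. In coordinates, the principal part of $\dB$ is $\xi\cdot\partial_z$. By Lemma \ref{divide}(b) and a partition of unity, the inequality therefore holds for $\dB$ on the collar $M_1^\circ\setminus M$.

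\begin{proof}[Proof of Theorem \ref{stable}]
Write $L=L_{k,\ell}$. All fields below are supported in fixed compact subsets of $M_1^\circ$.

\emph{Step 1. Mapping properties.} Let $\mathcal F$ be the bundle over $M_1^\circ$ of unit pairs $(\xi,\eta)$ with $\eta\cdot\xi=0$. The flow identifies $\mathcal F$ with an open subset of $\mathcal G\times\R$. Let $\pi:\mathcal F\to\mathcal G$ be the projection. For $a\in C_c^\infty(\mathcal F)$ and a function $F$, put $I_aF=\int a(\Phi_t)F(z(t))\,\dd t$. By a partition of unity, $L$ is a finite sum of such operators, acting on components, with $a$ of small support.

For such $a$, the operator $I_a^*I_a$ is pseudodifferential of order $-1$. Hence $I_a:H^{-1/2}\to L^2$ and $I_a^*:L^2\to H^{1/2}$ are bounded. A first derivative of $I_aF$ is a sum of operators of the same type applied to $F$ and its first derivatives, and likewise for $I_a^*$. So $I_a:H^{1/2}\to H^1$ and $I_a^*:H^1\to H^{3/2}$ are bounded. By interpolation,
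\begin{equation}\label{mapping}
I_a:L^2\to H^{1/2},\qquad I_a^*:H^{1/2}\to H^1 .
\end{equation}
Since $Lf=L(f-\dB v)$, this proves the left inequality of the theorem.

\emph{Step 2. Compactness.} Suppose that $F_j\rightharpoonup0$ in $L^2$, $LF_j\to0$ in $H^{1/2}$, and $(\dB)^*F_j\to0$ in $H^{-1}$. We claim that $F_j\to0$ in $L^2$. Let $Z$ be the compact set of points having no neighborhood on which $F_j\to0$ in $L^2$. If $Z\neq\emptyset$, let $p$ maximize the convex function $\varphi$ on $Z$.

Fix a small $t_0>0$. Take a cutoff $\chi(z,\xi)\geq0$ on the unit sphere bundle equal to $1$ on $\{(p,\xi):\dd\varphi(\xi)=0\}$. If its support is close enough to this set, strict convexity gives $\epsilon>0$ such that $\varphi(z(t))\geq\varphi(p)+\epsilon$ for $|t|\geq t_0$ along all geodesics of $M_1$ issued from $\operatorname{supp}\chi$. Let $e_{\xi,\eta}$ be the functional $f\mapsto f(\xi,\eta)$, and set
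\[
NF(z)=\int_{\mathcal F_z}\chi(z,\xi)\,e_{\xi,\eta}^*\,LF(\pi(z,\xi,\eta))\,\dd\xi\,\dd\eta .
\]
Split $N=N'+N''$ by inserting $\psi(t/t_0)$ and $1-\psi(t/t_0)$ in the integral defining $LF$. Then $N'$ is pseudodifferential of order $-1$. By \eqref{mapping}, $NF_j\to0$ in $H^1$, and $N''=N-N'$ is bounded from $L^2$ to $H^1$. Moreover $N''F_j$ depends only on $F_j$ in $\{\varphi\geq\varphi(p)+\epsilon\}$, where $F_j\to0$ in $L^2$. Thus $N'F_j\to0$ in $H^1$.

The principal symbol of $N'$ at $(p,\zeta)$ has the quadratic form
\[
2\pi\int_{\mathcal F_p}\chi\,\delta(\zeta\cdot\xi)\,|f(\xi,\eta)|^2\,\dd\xi\,\dd\eta .
\]
Since $\ker\zeta\cap\ker\dd\varphi(p)\neq0$, Lemma \ref{fiber} shows that this form is positive definite on the kernel of the symbol of $(\dB)^*$. So there are operators $P_1,P_2$ of orders $1,-1$ such that $P_1N'+P_2(\dB)^*$ is the identity near $p$, modulo an operator of order $-1$. The latter is compact on $L^2$. Hence $F_j\to0$ near $p$, which contradicts $p\in Z$.

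\emph{Step 3. The gauge.} If the right inequality fails, there are $f_j\in L^2(M)$ of norm one, orthogonal to $\dB H^1_0(M)$, with $Lf_j\to0$ in $H^{1/2}$. By Theorem \ref{global}, $f_j\rightharpoonup0$. Let $Q$ be a properly supported parametrix of $(\dB)^*\dB$ on $M_1^\circ$, and put
\[
v_j=Q(\dB)^*f_j,\qquad F_j=f_j-\dB v_j .
\]
Then $v_j\rightharpoonup0$ in $H^1$, $LF_j=Lf_j$, and $(\dB)^*F_j$ is a smoothing operator applied to $f_j$. By Step 2, $F_j\to0$ in $L^2$.

On the collar, both $\dB v_j=-F_j$ and $v_j$ tend to zero in $L^2$. By Smith's inequality, $v_j\to0$ in $H^1(M_1^\circ\setminus M)$. Extend these restrictions to fields $w_j\to0$ in $H^1(M_1)$. Then $v_j-w_j\in H^1_0(M)$, and orthogonality gives
\[
1=(f_j,f_j)=(f_j,F_j+\dB w_j)\to0,
\]
a contradiction.
\end{proof}

\section{Weighted transverse ray transform of $2+0$ tensors}\label{transverse}

We reduce Theorem \ref{polar} to a linear problem with weights, as in \cite{NS}. We then check that the argument of Section \ref{mixed} covers these weights, which need not be close to the identity.

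\begin{proof}[Proof of Theorem \ref{polar}]
Let $f_1,f_2$ have the same data, and extend them to smooth symmetric fields on $\widetilde M$. Identify vectors with covectors, extend $g$ complex bilinearly, and put
\[
A_1(z,\xi)=|\xi|_g\,\pi_\xi f_1\pi_\xi,\qquad A_2(z,\xi)=-|\xi|_g\,\pi_\xi f_2\pi_\xi .
\]
If $\nabla_t\eta_j=A_j\eta_j$ along a geodesic and $\eta_j\perp\xi$, then by symmetry
\[
\frac{\dd}{\dd t}g(\eta_1,\eta_2)=|\xi|_g\,(f_1-f_2)(\eta_1,\eta_2).
\]
Let $\eta_3$ solve $\nabla_t\eta_3=-A_2\eta_3$ and agree with $\eta_1$ where the geodesic enters $M$. Then $g(\eta_3,\eta_2)$ is constant, and $\eta_3=\eta_1$ at the exit point because the data agree. So, if $f$ equals $f_1-f_2$ in $M$ and zero outside,
\begin{equation}\label{weighted}
\int f(\eta_1(t),\eta_2(t))\,\dd t=0
\end{equation}
over every maximal geodesic of $M$. We use this with $\eta_1(0)=\eta_2(0)=\eta$, the initial point being any point of the extended geodesic.

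In Section \ref{mixed} take $(k,\ell)=(2,0)$, so that there is no gauge. Replace $F(\Phi_t)$ by $F(z(t))(\eta_1(t),\eta_2(t))$, and $\Gamma$ by the triple $(\Gamma,A_1,A_2)$. The $A_j$ act on covectors, are smooth for $\omega\neq0$, and are positively homogeneous of degree one in $\xi$. They pull back by
\[
(S_\epsilon^*A_j)(z,\lambda,\omega)=\epsilon\,S_\epsilon\,A_j(S_\epsilon z,\epsilon\lambda,\omega)\,S_\epsilon^{-1}.
\]
The block mapping $\tau$ to $\theta$ carries the factor $\epsilon^0$, and the other blocks carry positive powers of $\epsilon$. Fix a point $p$ and the undilated coordinates $(x,y)$ from the proof of Lemma \ref{chart}. As $\epsilon\to0$, $S_\epsilon^*A_j$ converges smoothly on compact subsets of $\{\omega\neq0\}$ to
\[
A_j^0(\xi):(\tau,\theta)\mapsto(0,\tau m_j(\omega)),
\]
for some smooth $\mathbb C^{n-1}$-valued $m_j$. We take $(\Gamma_0,A^0_1,A^0_2)$ as the model at $p$. It is invariant under translations and under all $S_s$.

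In the definition of a basic neighborhood we require in addition that $\|A_j-A_j^0\|_{C^N}<\delta$ on $\R^n\times(\cC\cap\{|\lambda|\leq N\})$, all derivatives of $A_j$ being bounded on $\R^n\times\cC$ for bounded $\lambda$. These neighborhoods are again preserved by translations and by $S_\epsilon^*$ for $\epsilon\leq1$. Cutting off $S_\epsilon^*A_j-A_j^0$ in $z$ gives adapted charts, as in Lemma \ref{chart}.

The amplitudes of the operators $N[\beta]$ depend continuously on the triple. Formula \eqref{scaling} holds by the homogeneity of $A_j$, and hence so does Lemma \ref{tail}. The amplitudes are unchanged at $t=0$, so $\mathfrak n_\infty$ is unchanged. It remains to check Lemma \ref{finite}. In the model, $\eta_j(t)=(\tau,\theta_j)$ with $\theta_j=\theta+t\tau(m_j(\omega)-\omega)$, and
\[
f(\eta_1,\eta_2)=f^{yy}(\theta_1,\theta_2)+\tau f^{xy}\cdot(\theta_1+\theta_2)+\tau^2f^{xx}
\]
for a constant tensor $f$. Suppose $J_{\zeta,f}=0$ for $\lambda=0$, and recall that the Gaussian integral in Lemma \ref{finite} is nonzero. Setting $\tau=0$ gives $f^{yy}(\theta,\theta)=0$ whenever $\theta\perp\omega$. Since $n-1\geq2$, this means $f^{yy}=0$. The coefficient of $\tau$ then gives $f^{xy}=0$, and that of $\tau^2$ gives $f^{xx}=0$.

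Thus Propositions \ref{estimate}--\ref{convex} hold for the transform \eqref{weighted}. The layer stripping in the proof of Theorem \ref{global}, in which all potentials are now zero, gives $f_1=f_2$ in $M$.
\end{proof}

\end{document}
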